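# Existence and strong gravity limit of black holes with charged $Q$-clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static, spherically symmetric black holes in Einstein-Maxwell theory coupled to a charged scalar field with sextic self-interaction. Under an explicit condition that does not involve the gravitational coupling $\alpha$, we prove that two different black holes with nodeless scalar hair exist for every $0\le\alpha<1/v_\infty$, where $v_\infty$ is the potential difference between horizon and infinity. The condition holds for the parameters of the numerical study of Brihaye and Hartmann. We then determine the strong gravity limit. Extremal black holes with nodeless hair do not exist, even if the derivative of the scalar field may diverge on the horizon. Solutions of bounded mass can degenerate only at $\alpha v_\infty=1$. They then form a second horizon, outside of which they become an extremal Reissner-Nordström solution. For small gauge coupling we prove that this limit occurs.

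## 1 Introduction

Charged black holes were long believed to admit no charged scalar hair [1]. The argument fails for massive fields, and black holes surrounded by self-interacting charged $Q$-clouds were constructed numerically in [2–4]. Brihaye and Hartmann [5] found two branches of such clouds on the Schwarzschild background. When increasing the back-reaction at $v_\infty=10$, they reported two different endpoints. One is an extremal black hole with diverging scalar field derivative, at $\alpha^2\approx0.0095$. The other is an inflating black hole with extremal Reissner-Nordström (RN) exterior, at $\alpha^2\approx0.0124$.

Later numerical work extended this picture to other potentials and to boson stars [6], found that the second branch turns back into a third one [7], and found non-spherical instabilities [8]. Limits with an extremal RN exterior are also known numerically for monopoles [9] and $Q$-shells [10], and are called quasi-black holes in [11].

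Existence proofs are available for black holes with Yang-Mills hair [12] and for hairy black holes close to Kerr [13]. We know of none for the present model, whose solutions do not bifurcate from RN [3]. The absence of regular extremal solutions was anticipated in [3], and it is a theorem for free test fields on RN [14].

In this paper, we prove the existence of two solutions of the full field equations for all $\alpha<1/v_\infty$, and we show that $1/v_\infty$ is the exact critical coupling. This corrects both endpoints of [5]. We use the principle that static black holes extremize the mass [15]. We combine it with the mountain pass method [16], which was applied to charged scalar fields in flat space in [17], and with Struwe's monotonicity trick [18].

## 2 The model

We use the dimensionless variables of [5]. The metric is $-\sigma^2N\,dt^2+dx^2/N+x^2d\Omega_2^2$, the gauge field is $v\,dt$, and the scalar field $\psi$ is real with gauge coupling $e>0$ and potential
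$$U=\psi^2-\psi^4+\beta^2\psi^6,\qquad \beta^2>1/4 .$$
Then $U\ge\Omega_0^2\psi^2$ with $\Omega_0^2=1-1/(4\beta^2)$, and equality holds at $\psi_0^2=1/(2\beta^2)$. Set $f=U'/(2\psi)$ and
$$z=xN,\quad k=x(\psi'^2+p^2),\quad W=x^2U+\frac{q^2}{2x^2},\quad \kappa=1-2\alpha^2W .$$
The field equations are the case $n=\gamma(z)\equiv z$ of
$$\begin{gathered}
z'=\kappa-2\alpha^2nk,\qquad \sigma'=2\alpha^2\gamma'(z)k\sigma,\qquad v'=\sigma q/x^2,\qquad q'=2ex^2\psi p,\\
(x\sigma n\psi')'=x^2\sigma(f-w^2)\psi,\qquad p=\frac{exv\psi}{\sigma n},\qquad w=\frac{ev}{\sigma\sqrt{n/x}} .
\end{gathered}\tag{1}$$
Here $q$ is the enclosed charge and $w$ is the local frequency of the scalar field. The energy outside the horizon $x_h>0$, the mass and the charge are
$$\mathcal E=\int_{x_h}^\infty(nk+W)\,dx,\qquad M=\frac{x_h}2+\alpha^2\mathcal E,\qquad Q=q(\infty).$$

A *hairy black hole* is a solution with $\psi>0$ and $\mathcal E<\infty$ that is $C^1$ up to $x_h$ and satisfies
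$$N(x_h)=v(x_h)=0,\quad N'(x_h)>0,\quad N>0\ \text{ for }x>x_h,\quad\sigma(\infty)=1,\quad v(\infty)=v_\infty .$$
We assume throughout that $0<\Omega\equiv ev_\infty<1$. The maximum principle shows that $v$ and $q$ are non-negative and increasing. We define the free energy, normalized to vanish on RN, by
$$F=\mathcal E-v_\infty Q+\tfrac12v_\infty^2x_h,\qquad\text{so that}\qquad \alpha^2F=M-\alpha^2v_\infty Q-\tfrac12x_h(1-\alpha^2v_\infty^2).\tag{2}$$

Our existence condition is that some $\psi\ge0$, $p$ and $q$ with $q'=2ex^2\psi p$ satisfy
$$\int_{x_h}^\infty(xk+W)\,dx-v_\infty Q+\tfrac12v_\infty^2x_h<0 .\tag{C}$$
It does not contain $\alpha$. In Section 3.3 we verify it in two cases:

- $\beta^2=9/32$, $x_h=0.15$, $v_\infty=10$ and $0.075\le e<0.1$, which includes the value $e=0.08$ used in [5];
- any $\beta$, $x_h$ and $\Omega\in(\Omega_0,1)$, provided $e$ is small.

**Theorem 1.** *Assume (C). For every $0\le\alpha<1/v_\infty$ there are two hairy black holes with the same $(\alpha,\beta,e,v_\infty,x_h)$, one with $F\ge0$ and one with $F<0$. A hairy black hole with $F<0$ also exists for $\alpha=1/v_\infty$ and for all slightly larger $\alpha$.*

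**Theorem 2.** *Let $\alpha>0$.*

*(i) There is no finite-mass solution on an interval $(x_1,\infty)$, $x_1>0$, with $\psi>0$, $N>0$, $v(x_1+)=0$ and $N=o(x-x_1)$. No regularity of $\psi$ or $\sigma$ at $x_1$ is assumed.*

*(ii) Consider hairy black holes with fixed $x_h$ and bounded mass, whose parameters converge to $(\alpha,\beta,e,v_\infty)$ with $\beta^2>1/4$ and $0<\Omega<1$. Along a subsequence, one of the following holds.*

*(a) They converge to a hairy black hole.*

*(b) $\alpha v_\infty=1$, and there is $x_1>x_h$ such that they converge on $(x_1,\infty)$ to the extremal RN solution with $M=\alpha Q=x_1$. Moreover $\sigma\to0$ on $[x_h,x_1)$, and the Hawking temperature $T_H$ tends to zero.*

**Theorem 3.** *Fix $\beta$, $x_h$ and $\Omega\in(\Omega_0,1)$, and let $e$ be small enough. Then (b) occurs for a sequence of hairy black holes with these $e,v_\infty,x_h$, with $\alpha_j\uparrow1/v_\infty$ and $\beta_j\to\beta$.*

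Below, $c$ and $C$ denote positive constants that may change from line to line.

## 3 $Q$-clouds around static black holes

### 3.1 The free energy

Let $X$ be the Hilbert space of triples $u=(\psi,p,Q)\in H^1\times L^2\times\mathbb R$, with measure $x^2dx$ on $(x_h,\infty)$. Note that $x|\psi|\le\|\psi\|_{H^1}$. Given $u$, define $q$ and $m$ by
$$q=Q-2e\int_x^\infty x^2\psi p\,dx,\qquad m'=nk+W,\quad m(x_h)=0,\quad n=\gamma(z),\quad z=x-x_h-2\alpha^2m .$$

We make two temporary modifications. First, for $0<\varepsilon\le\min(1,x_h)$ we take
$$\gamma(z)=z\ \ (z\ge\varepsilon),\qquad \gamma(z)=\varepsilon\exp(z/\varepsilon-1)\ \ (z\le\varepsilon).$$
With $z_+=\max(z,0)$ we have $z_+\le n\le z_++\varepsilon\le x$ and $0<\gamma'\le1$. In particular, $F$ is at most the left side of (C). Second, for $\psi<0$ we replace $U$ by $K\psi^2$ with a constant $K\ge1$.

The difference of the functions $m$ for two configurations obeys a linear equation. As the configurations approach each other, its integrating factor tends to $\sigma=\exp(-2\alpha^2\int_x^\infty\gamma'k)$. Hence $F$ is $C^1$ on $X$ and $\delta\mathcal E=\int\sigma(n\,\delta k+\delta W)$. With $v=\int_{x_h}^x\sigma q/x^2$, an integration by parts gives
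$$\delta F=\int\Big[2x\sigma n(\psi'\delta\psi'+p\,\delta p)+x^2\sigma U'\delta\psi-2ex^2v(\psi\,\delta p+p\,\delta\psi)\Big]dx+\big(v(\infty)-v_\infty\big)\delta Q .\tag{3}$$
Critical points therefore solve (1), with $\psi'(x_h)=v(x_h)=0$ and $v(\infty)=v_\infty$. Those with $\psi>0$ will be called *$\varepsilon$-solutions*.

Where $n=z>0$, let $y=\sqrt N\le1$, and let a dot denote the derivative with respect to the proper distance $l$, so that $\dot x=y$. With $\rho=\dot\psi^2+y^2p^2+U$, the equation for $z$ takes the equivalent forms
$$\dot y=\frac{1-y^2-\alpha^2q^2/x^2}{2x}-\alpha^2x\rho,\qquad
\frac{d}{dl}\big[x(1-y)\big]=\frac12\Big[\frac{\alpha^2q^2}{x^2}-(1-y)^2\Big]+\alpha^2x^2\rho .\tag{4}$$
Suppose that $\alpha>0$ and that $n=z>0$ on $[x,\infty)$. Integrating the first form over a unit interval gives $\alpha^2x\int_l^{l+1}\rho\le1+1/(2x)$. Since $\psi(l)^2\le\int_l^{l+1}(2\psi^2+\dot\psi^2)$, we obtain
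$$\psi(x)^2\le\frac{2+1/x}{\alpha^2\Omega_0^2\,x}.\tag{5}$$

**Lemma 1.** *(i) Let $0<\lambda\le1$ and $\lambda e<\alpha$. There is $M_1$, independent of $\varepsilon$ and $K$ and locally uniform in the parameters, such that every $u\in X$ with $M\ge M_1$ satisfies*
$$\lambda\alpha Q\le M+2\sqrt{\varepsilon M}.$$
*(ii) If $0\le\alpha v_\infty<1$, then $F\to\infty$ as $\mathcal E\to\infty$, uniformly in $\varepsilon$ and $K$.*

*Proof.* Put $\tilde q(x)=\inf_{x'\ge x}\max(q(x'),0)$. Then $0\le\tilde q\le|q|$, $0\le\tilde q'\le|q'|$ and $\tilde q(x)^2\le2x\mathcal E$.

(i) Choose $\theta\in(\lambda e/\alpha,1)$. Let $x_\varepsilon\le4M$ be the last point at which $z=\varepsilon$. By (5) there is a fixed $R_0$ such that $U\ge\theta^2\psi^2$ for $x\ge R\equiv\max(R_0,x_\varepsilon)$. In this region $x^2\rho\ge\theta|\dot q|/e$.

Consider $Z_\lambda=x(1-y)-\lambda\alpha\tilde q$. Wherever $Z_\lambda\le0$, equation (4) gives $Z_\lambda'\ge c\,\tilde q'\ge0$. Suppose that $\lambda\alpha Q>M$, since otherwise there is nothing to prove. Then $Z_\lambda(\infty)=M-\lambda\alpha Q<0$. It follows that $Z_\lambda<0$ on all of $[R,\infty)$ and
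$$0>M-\lambda\alpha Q\ge Z_\lambda(R)+c\,(Q-\tilde q(R)).$$

If $R=R_0$, this gives $Q\le C\tilde q(R_0)\le C\sqrt M$. Since $M<\alpha Q$, the mass is then bounded by a constant, and we take $M_1$ larger than it.

If $R=x_\varepsilon$, then $\alpha\tilde q(R)\le R$, because otherwise $z$ would decrease just outside $R$. Hence $Z_\lambda(R)\ge-Ry=-\sqrt{\varepsilon R}$, which proves (i).

(ii) For $\alpha>0$, apply (i) with $\alpha v_\infty<\lambda<\min(1,\alpha/e)$ and use (2).

For $\alpha=0$, take $\theta\in(\Omega,1)$. We have $x^2\psi^2\le C\mathcal E$ for $x\ge2x_h$. So beyond $R=C(1+\sqrt{\mathcal E})$ we have $n\ge\theta x$ and $U\ge\theta\psi^2$. Thus $Q\le\sqrt{2R\mathcal E}+e\mathcal E/\theta$, and $F\ge(1-\Omega/\theta)\mathcal E-C(1+\mathcal E^{3/4})$. ∎

**Lemma 2.** *Fix $\varepsilon$ and a bound on $\mathcal E$. Every sequence within this bound with $dF(u_j)\to0$ has a convergent subsequence. If $K$ is large enough, every critical point within the bound with $F\neq0$ is an $\varepsilon$-solution.*

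*Proof.* Since $z\ge x-2M$, we have $n\ge cx$. Hence $u_j$ is bounded in $X$ and $\sigma_j\ge\exp(-C/x)$, with constants independent of $K$. By (3), $v_j(\infty)\to v_\infty$.

Pass to a subsequence such that $u_j\rightharpoonup u$, $\psi_j\to\psi$ uniformly, and $\sigma_j,m_j,v_j$ converge pointwise (Helly's theorem). Insert $\delta u=u_j-u$ in (3) and write $u_j=u+\delta u$. The terms linear in $\delta u$ tend to zero by weak convergence.

On a bounded interval, the remaining terms are at least $c\int x^2(\delta\psi'^2+\delta p^2)-o(1)$. For large $x$, the quantities $\sigma_j$, $n_j/x$, $ev_j$ and $U''/2$ are uniformly close to, or above, their limits $1$, $1$, $\Omega$ and $1$, with $ev_j$ close to $\Omega$. Since $\Omega<1$, the remaining terms there are at least $c\int x^2(\delta\psi'^2+\delta p^2+\delta\psi^2)$. Thus $u_j\to u$.

At a critical point $0\le v\le v_\infty$, so $w^2$ is bounded independently of $K$. If $K$ exceeds this bound, the scalar field equation excludes a negative minimum of $\psi$. By uniqueness for the differential equation, either $\psi>0$ or $\psi\equiv0$. In the latter case $u=u_0\equiv(0,0,v_\infty x_h)$ and $F=0$. ∎

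### 3.2 Reissner-Nordström black holes

The point $u_0$ is the RN solution. It has $v_0=v_\infty(1-x_h/x)$ and $N_0=(1-x_h/x)(1-\alpha^2v_\infty^2x_h/x)$. Completing the square in $q$ gives, for every $u$,
$$F=\int x^2\Big[\frac nx(\psi'^2+p^2)+U-2ev_0\psi p\Big]dx+\int\frac{(q-v_\infty x_h)^2}{2x^2}\,dx .$$
For $\alpha v_\infty<1$ we have $ev_0\le\Omega\sqrt{N_0}\le\Omega\sqrt{\gamma(xN_0)/x}$. As $u\to u_0$, the ratios $n/\gamma(xN_0)$ tend to $1$ uniformly, and $U\ge(1-o(1))\psi^2$. Hence, for each $\varepsilon$,
$$F(u)\ge c\,\|u-u_0\|^2\quad\text{near }u_0 .\tag{6}$$

### 3.3 Two clouds

The mountain pass theorem [16] states the following. Suppose that a $C^1$ functional satisfies (6), is negative at some point $\bar u$, and has the Palais-Smale property: sequences with $F$ bounded and $dF\to0$ have convergent subsequences. Then the infimum of $\max F$ over all paths from $u_0$ to $\bar u$ is a positive critical value.

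Assume (C) and $\alpha v_\infty<1$. Lemmas 1 and 2 give the Palais-Smale property. Let $\bar u$ be the configuration in (C), so that $F(\bar u)\le-\Delta<0$ for all $\alpha$ and $\varepsilon$. On the segment from $u_0$ to $\bar u$, $F$ is bounded independently of $\varepsilon$ and $K$. Minimization and the mountain pass theorem thus give **two $\varepsilon$-solutions**, with
$$F\le-\Delta\qquad\text{and}\qquad0<F\le C ,\tag{7}$$
and with $\mathcal E$ bounded independently of $\varepsilon$.

Now let $\alpha\ge1/v_\infty>e$. Use Lemma 1(i) with $\lambda=1$, and take $M_1>M(\bar u)$. Where $M=M_1$, equation (2) gives
$$\alpha^2F\ge-(\alpha v_\infty-1)M_1-2\alpha v_\infty\sqrt{\varepsilon M_1}.$$
The right side exceeds $-\alpha^2\Delta$ when $\alpha v_\infty-1$ and $\varepsilon$ are small. Ekeland's principle on $\{M\le M_1\}$ and Lemma 2 then give an $\varepsilon$-solution with $F\le-\Delta$ in this case too.

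It remains to check (C). Take a profile $0\le\psi\le\psi_m$ on $(0,\infty)$, and set
$$I=\int_0^\infty x^2\psi^2dx,\qquad G=\int_0^\infty x^2(\psi'^2+U)\,dx,\qquad L^3=3I/\psi_m^2 .$$
Choose $p=\nu\psi$ with $\nu>0$ constant, and $Q=2e\nu I$. Then $0\le q\le Q\min(x^3/L^3,1)$, so the Coulomb energy is at most $3Q^2/(5L)$. Optimizing over $\nu$ shows that (C) holds if
$$G+\tfrac12v_\infty^2x_h<\frac{\Omega^2I}{1+\frac45e^2\psi_m^2L^2}.\tag{8}$$

For the parameters of [5], let $\psi=\sqrt2$ up to $x=8$, falling linearly to zero at $x=11$. The polynomial integrals give $I>495$, $G<151.1$ and $L^2<83$. The left side of (8) is below $158.6$. The right side exceeds $49500e^2/(1+132.8e^2)$, which is above $159$ for $e\ge0.075$.

For general $\Omega>\Omega_0$, let $\psi=\psi_0$ up to $x=r/e$, falling to zero over a unit interval. To leading order $e^{-3}$, (8) reads $\Omega_0^2<\Omega^2/(1+\frac45\psi_0^2r^2)$. This holds for small $r$.

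## 4 Back-reaction of $Q$-clouds on space-time

We must now let $\varepsilon\to0$. This requires control of all the ways in which $N$ can approach zero.

### 4.1 Identities

Define
$$H=\sigma(\kappa+2\alpha^2nk).$$
For a hairy black hole, $H(x_h)=4\pi x_hT_H$. From (1) one finds $(\sigma n)'=\gamma'\sigma\kappa$, and then
$$\begin{gathered}
H'=2\alpha^2\sigma\big(q^2/x^3+3np^2-n\psi'^2-2xU\big),\qquad (qv)'=\sigma\big(q^2/x^2+2xnp^2\big),\\
(\sigma^2n)'=\gamma'\sigma H,\qquad z'=H/\sigma-4\alpha^2nk=2\kappa-H/\sigma .
\end{gathered}\tag{9}$$
The first line has three consequences. First, $H'$ is integrable. Second,
$$H-3\alpha^2qv/x_h\quad\text{is non-increasing}.\tag{10}$$
Third, $|H'|\le C(|H|+\sigma)$ wherever $x,\psi,q$ are bounded. Since $\sigma$ increases, Gronwall's inequality gives
$$|H(x)|\le C\big(|H(x_*)|+\sigma(x)(x-x_*)\big),\qquad x_*\le x\le x_*+1 .\tag{11}$$

For the unmodified equations, set
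$$A=\sigma y,\qquad h=\dot A/A,\qquad E=q/x^2,\qquad P=\dot\psi^2+w^2\psi^2-U .$$
Then $yp=w\psi$ and $\dot v=AE$, and (1) and (9) give
$$\begin{gathered}
\ddot\psi+(h+2y/x)\dot\psi=(f-w^2)\psi,\qquad \dot w=eE-hw,\qquad \dot q=2ex^2w\psi^2,\\
\dot y=hy-2\alpha^2x(\dot\psi^2+w^2\psi^2),\qquad H/\sigma=\kappa+2\alpha^2x^2(\dot\psi^2+w^2\psi^2),\\
\dot h=\Sigma-h^2-2hy/x,\qquad\Sigma\equiv\alpha^2(E^2+4w^2\psi^2-2U),\\
h=h_0+\frac{\alpha^2xP}{y},\qquad h_0\equiv\frac{1-y^2-\alpha^2x^2E^2}{2xy}.
\end{gathered}\tag{12}$$

**Lemma 3 (regular horizons).** *Consider hairy black holes or $\varepsilon$-solutions with $\kappa(x_h)\ge c$ and with $\psi(x_h)$ and $Q$ bounded. There are uniform constants $d,C$ such that, for small $\varepsilon$, $z'\ge c/2$ and $|\psi'|+p\le C$ on $[x_h,x_h+d]$.*

*Proof.* Let $t=x-x_h$, and note that $v\le C\sigma t$. As long as $z\ge ct/2$ and $\psi\le\psi(x_h)+1$, we have $p\le C$. Integrating the scalar field equation then gives $|x\sigma n\psi'|\le C\sigma t$, so $|\psi'|\le C$. Hence $\psi\le\psi(x_h)+Ct$ and $z'\ge c-C(t+\varepsilon)$. For small $t$ and $\varepsilon$ these bounds improve on the assumed ones, which therefore persist. ∎

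**Lemma 4 (throats).** *Consider a sequence of solutions of the unmodified equations on $(x_1,\infty)$, with $\psi>0$, uniformly bounded $\psi$ and $q$, and convergent parameters with $\alpha>0$. Suppose that $|H|\le C\sigma(\delta_j+x-x_1)$ near $x_1$, with $\delta_j\to0$. At any points $x_j\to x_1$ with $N(x_j)\to0$, we have*
$$\psi,\ \dot\psi,\ w\psi\to0,\qquad \alpha E\to1/x_1,\qquad\Sigma\to1/x_1^2 .$$

*Proof.* Put $l=0$ at $x_j$. By (9), $\dot y\le C(\delta_j+x-x_1)$. Hence $x\to x_1$, $y\to0$ and $H/\sigma\to0$ on bounded intervals of $l\ge0$. By (12), $\dot\psi$, $w\psi$ and $\Sigma$ are bounded there.

The Riccati equation for $h$ now bounds $h$ on compact subsets of $l>0$, since a large $|h|$ would cause blow-up forwards or backwards. The function $w$ is locally bounded too. Otherwise, by its equation, it would be large on an interval of fixed length, and Sturm comparison would force a zero of $\psi$.

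A subsequence therefore converges on $l>0$. In the limit, the equation for $\dot y$ gives $\dot\psi=w\psi=0$. So $\psi$ and $E$ are constant and $\kappa=0$, that is,
$$\alpha^2x_1^2(E^2+2U)=1 .$$
The equation $\dot h=\alpha^2(E^2-2U)-h^2$ has a solution for all $l>0$, so $E^2\ge2U$. Thus $E>0$, and $\dot w=eE-hw$ shows that $w\not\equiv0$. Therefore $\psi=0$ and $\alpha E=1/x_1$.

Since $\psi$ and $q$ are uniformly Lipschitz in $l$, these limits also hold at $l=0$. Then $\kappa\to0$ and $H/\sigma\to0$ give $\dot\psi\to0$ and $w\psi\to0$ at $l=0$. ∎

### 4.2 Extremal black holes

Consider a finite-mass solution on $(x_1,\infty)$ with $\alpha>0$, $N>0$ and $z(x_1+)=v(x_1+)=0$. The limit $H_1=H(x_1+)$ exists. It cannot be negative, since $z'\le H/\sigma$.

If $H_1>0$, the equation $z'=2\kappa-H/\sigma$ and $z>0$ force $\sigma(x_1+)>0$. Then $k$ is integrable, and (9) gives $z/(x-x_1)\to H_1/\sigma(x_1+)>0$. So Theorem 2(i) follows from the next statement.

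**Proposition 5.** *If $H_1=0$, then $\psi$ cannot be positive.*

*Proof.* Suppose that $\psi>0$. It is bounded by (5).

*Step 1: the throat.* By (11) and (9), $|H|\le C\sigma(x-x_1)$ and $z\le C(x-x_1)^2$. Hence $x_1$ lies at $l=-\infty$. Lemma 4 applies to every sequence $x_j\downarrow x_1$.

We use the Poincaré-Perron theorem in the following form. Let $Y>0$ be bounded and solve $\ddot Y+b_1\dot Y=b_2Y$ near $l=-\infty$. If $b_1\to\bar b_1$ and $b_2\to\bar b_2>0$, then $\dot Y/Y$ tends to the positive root of $s^2+\bar b_1s=\bar b_2$.

Applied to $\ddot A+(2y/x)\dot A=\Sigma A$, this gives $h\to1/x_1$. By l'Hôpital's rule,
$$w=ev/A\to a\equiv e/\alpha .$$

*Step 2: three identities.* Define
$$\xi=\alpha v-A=A(w-a)/a,\qquad S=x^2\dot\xi+\alpha q\xi,\qquad Z=x(1-y)-\alpha q .$$
All three vanish at $l=-\infty$. The function $Z$ is the Brown-York energy minus the charge. From (4) and (12),
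$$\dot S=2\alpha^2x^2A(U-w^2\psi^2)=2\alpha^2x^2A(\dot\psi^2-P),\tag{13}$$
$$\dot Z=-\frac{1-y+\alpha xE}{2x}\,Z+\alpha^2x^2\big[2\dot\psi^2+2w(w-a)\psi^2-P\big],\tag{14}$$
$$\frac1\sigma\frac{d(\sigma P)}{dl}=-2\Big(h_0+\frac{2y}x\Big)\dot\psi^2+2w(eE-h_0w)\psi^2 .\tag{15}$$

*Step 3: the case $a<1$.* The Poincaré-Perron theorem gives $\dot\psi/\psi\to s>0$ with $s^2+s/x_1=1-a^2$. Therefore $P/\psi^2\to-s/x_1<0$. Let $(-\infty,l_0)$ be the maximal interval on which $P<0$. On this interval we argue as follows.

1. By (13), $S\ge0$. Hence $\dot\xi+\alpha E\xi\ge0$, so $\xi\ge0$ and $w\ge a$.
2. The square bracket in (14) is then positive, so $Z\ge0$.
3. The inequality $Z\ge0$ says that $y+\alpha xE\le1$. Squaring it gives $h_0\ge\alpha E$.
4. Consequently $eE-h_0w\le0$, and by (15) $\sigma P$ is non-increasing.

So $l_0=\infty$, and $P$ stays below a negative constant for large $l$. This contradicts the finiteness of the mass.

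*Step 4: the case $a\ge1$.* Let $\bar\psi(l)=\sup_{l'\le l}\psi$. We claim that, near $l=-\infty$,
$$f-w^2\le-2\psi^2+C\bar\psi^4 .\tag{16}$$
This is clear for $a>1$. For $a=1$, put $D(l)=\sup_{l'\le l}|w-1|$. Since $h\to1/x_1$, we have $\int_{-\infty}^lA\le CA$. Integrating (13), and then the equation $\dot\xi+\alpha E\xi=S/x^2$, gives $|\xi|\le CA\bar\psi^2(D+\bar\psi^2)$. Thus $D\le C\bar\psi^4$, which proves (16).

There are arbitrarily negative $l$ with $\psi(l)=\bar\psi(l)$, and at these points $\dot\psi\ge0$. The positive function $\psi$ solves a linear equation with bounded coefficients, so $\psi\ge c\,\psi(l)$ on $[l-1,l]$. Then (16) gives
$$x^2A\dot\psi=\int_{-\infty}^lx^2A(f-w^2)\psi\,dl\le A\,(-c\bar\psi^3+C\bar\psi^5)<0 ,$$
which is a contradiction. ∎

### 4.3 Limits of solutions

**Proposition 6.** *Consider hairy black holes, or $\varepsilon_j$-solutions with $\varepsilon_j\to0$, with fixed $x_h$ and bounded $\mathcal E$. Suppose that the parameters converge, with $\beta^2>1/4$ and $0<\Omega<1$ in the limit, and that either $\alpha>0$ or all $\alpha_j=0$. Along a subsequence, one of the following holds.*

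*(a) They converge to a hairy black hole, and $\mathcal E$, $Q$ and $F$ converge to its values.*

*(b′) $\alpha v_\infty=1$ and $F_j\to0$, and for some $x_1\ge x_h$ they converge on $(x_1,\infty)$ to the extremal RN solution with $M=\alpha Q=x_1$.*

*Proof. Step 1: the exterior limit.* The functions $z_j-x$ are decreasing and bounded, so a subsequence of $z_j$ converges pointwise to some $z$. Let $x_1\ge x_h$ be the last point with $z(x_1+)\le0$. Then $z(x_1+)=0$, and on compact subsets of $(x_1,\infty)$ we eventually have $n_j=z_j\ge c$.

On these sets the energy bound controls $\sigma_j$ from below and $\psi_j$ in $H^1$. It also controls $Q_j$, because $q_j^2\le2x\mathcal E_j$ and $q_j'\le Cm_j'$ for large $x$. By (1), a subsequence converges smoothly on $(x_1,\infty)$ to a solution of the unmodified equations, with $\psi>0$ or $\psi\equiv0$.

For large $x$ we have $f-w_j^2\ge(1-\Omega^2)/2$ uniformly in $j$. Hence $\psi_j$ and $\psi_j'$ decay exponentially, uniformly in $j$. No mass, charge or potential is therefore lost at infinity.

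*Step 2: $v(x_1+)=0$ for $\alpha>0$.* In the coordinate $d\tau=dx/(x^2\sigma N)$, the scalar field equation reads
$$\psi_{\tau\tau}=x^4(A^2f-e^2v^2)\psi .$$
For the limit, $\tau\to-\infty$ as $x\downarrow x_1$, because $z\le x-x_1$. Moreover $A\to0$, and $f$ is bounded by (5). If $v(x_1+)>0$, the coefficient is below a negative constant on arbitrarily long compact $\tau$-intervals. Sturm comparison then gives $\psi_j$ a zero for large $j$, which is impossible.

*Step 3: the case $H_1=0$.* Proposition 5 gives $\psi\equiv0$. Then $\sigma=1$ and $H=1-\alpha^2Q^2/x^2$, so $\alpha Q=x_1$. The conditions $z(x_1)=v(x_1)=0$ give $M=x_1$ and $v_\infty=Q/x_1=1/\alpha$. By (2), $F_j\to0$. This is (b′).

*Step 4: the case $H_1>0$.* Take any $b>x_1$ close enough to $x_1$. By (10) and Step 2, $H_j\ge H_1/2$ on the whole interval $[x_h,b]$ for large $j$. Since $H_j(x_h)=\sigma_j(x_h)\kappa_j(x_h)$ and both factors are at most $1$, both are at least $H_1/2$. In particular $\psi_j(x_h)$ is bounded, and Lemma 3 applies.

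Suppose that $x_1>x_h$. Lemma 3 gives $\sigma_j^2n_j\ge c$ at a fixed point of $(x_h,x_1)$. By (9), $\sigma_j^2n_j$ increases up to $b$. Hence $z(b)\ge c$ for all $b$ near $x_1$, which contradicts $z(x_1+)=0$. So $x_1=x_h$.

If all $\alpha_j=0$, then $x_1=x_h$ and $\kappa=\sigma=1$ from the start. In this case $v_j$ is a convex function of $-1/x$, so $v_j\le v_j(\infty)(1-x_h/x)$ and $w_j<1$. At the maximum of $\psi_j$ we have
$$f(\psi_j)\le w_j^2 ,\tag{17}$$
which bounds $\psi_j$. So Lemma 3 applies here as well.

In both cases $z_j,\sigma_j,v_j,q_j,\psi_j$ are uniformly Lipschitz near $x_h$ and converge uniformly there. Integrate the equations for $z$, $v$ and $x\sigma z\psi'$ from $x_h$ and divide by $x-x_h$. This shows that the limit is $C^1$ up to the horizon, with $N'(x_h)>0$ and $N'\psi'=U'/2$ at $x_h$.

*Step 5: the hair survives.* Suppose that $\psi\equiv0$ in the situation of Step 4. The limit is then the non-extremal RN solution, for which $w\le\Omega$. By Lemma 3, $w_j\le C\sqrt{x-x_h}$ near the horizon, and elsewhere $w_j$ converges uniformly. So $\limsup\,\sup w_j\le\Omega<1$, while $f(\psi_j)\to1$ uniformly. This contradicts (17), and (a) follows. ∎

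**Proof of Theorem 1.** Apply Proposition 6 to the $\varepsilon$-solutions of Section 3.3. For $\alpha v_\infty<1$, alternative (b′) is excluded, and (7) gives two hairy black holes with $F\le-\Delta$ and $F\ge0$. For $\alpha v_\infty\ge1$, alternative (b′) is excluded by $F\le-\Delta$. ∎

### 4.4 The second horizon

**Proof of Theorem 2(ii).** It remains to strengthen (b′) to (b). Note that $\psi_j$ is uniformly bounded by (5).

Suppose that $x_1=x_h$. The limit has a double zero of $N$ there, so Lemma 3 implies $\kappa_j(x_h)\to0$. By (11), Lemma 4 applies to all points $x_j\to x_h$. Hence for each $\eta>0$ there is $d>0$ such that, on $[x_h,x_h+d]$ and for large $j$,
$$\psi,\quad y,\quad|\alpha E-1/x_h|,\quad|\Sigma-1/x_h^2|\ \le\eta .$$
On the horizon, $h=+\infty$ and $w=0$. The equations for $h$ and $w$ in (12) therefore give first $h\ge1/x_h-C\eta$, and then $w\le e/\alpha+C\eta$.

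Beyond $x_h+d$ we have $\psi_j\to0$ and $w_j\to e/\alpha$ uniformly. Since $e/\alpha=\Omega<1$, this contradicts (17). Thus $x_1>x_h$.

Next suppose that $\sigma_j(x_0)\ge c$ along a subsequence, for some $x_0<x_1$. Then $\int_{x_0}^\infty k_j$ is bounded, so the $q_j$ are equicontinuous near $x_1$. It follows that $q_j\ge x_1/(2\alpha)$ on a fixed interval to the left of $x_1$. This gives $v_j(x_1)\ge c$, contrary to $v(x_1+)=0$.

Hence $\sigma_j\to0$ on $[x_h,x_1)$, and $4\pi x_hT_H\le\sigma_j(x_h)\to0$. ∎

**Proof of Theorem 3.** Write $\bar\alpha=1/v_\infty=e/\Omega$. We construct a mountain pass whose height tends to zero as $\alpha\uparrow\bar\alpha$.

*Step 1: an overcharged configuration.* Consider the auxiliary system
$$\dot r=y,\qquad\dot\chi=2\Omega^2\psi_0^2r^2,\qquad \frac{d(ry^2)}{dr}=1-\frac{\chi^2}{r^2}-2r^2(\Omega^2+\Omega_0^2)\psi_0^2 ,$$
starting from $r=\chi=0$, $y=1$. These are the constraints (4) for a uniform ball with $\alpha=1$, $e=w=\Omega$ and charge $\chi$.

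Identity (14) uses only these constraints, and its square bracket now equals $(\Omega_0^2-\Omega^2)\psi_0^2<0$. Hence $y>1-\chi/r$ for $r>0$. As long as $\chi<r$, we therefore have $y>0$ and $r$ is bounded, since $\chi\ge cr^3$. Because $\dot\chi$ increases, $\chi$ reaches $r$ at a finite $l$, with $y>0$ there.

At that point $\dot y<0$, so $\chi-r$ has a non-negative first derivative and a positive second derivative. Slightly further out there is thus a radius $r_2$ with
$$0<\chi/r-1<y .$$
The RN exterior attached at $r_2$ has mass minus charge equal to $\frac r2[(1-\chi/r)^2-y^2]<0$.

Define $\bar u\in X$ as follows. For $x\le r_2/\bar\alpha$, take $\psi=\psi_0$ and $p=\Omega\psi_0/y$, with $y$ evaluated at $r=\bar\alpha x$. Beyond this point take $p=0$, and let $\psi$ fall linearly to zero over a unit interval. Finally, take $\bar Q=\chi(r_2)/\bar\alpha^2$.

For $\alpha=\bar\alpha$ and $n=z$, the function $\bar\alpha z$ solves the same linear equation in $r$ as $ry^2$ up to $r_2$. The change of initial value and the last unit interval each alter it by $O(\bar\alpha)$. So for small $e$:

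- $z\ge0$ everywhere;
- $\psi$ and $p$ vanish beyond $s_1\equiv\bar Q/v_\infty$;
- $M<\bar\alpha\bar Q$, that is, $F(\bar u)<0$.

Fix such an $e$. Now let $\alpha=(1-\delta)\bar\alpha$, and let the sextic coefficient $b$ range over $[\beta^2-\sqrt\delta,\beta^2]$. For small $\delta$ and $\varepsilon$ we still have $F(\bar u)<0$. Lowering $\alpha$ or $b$ increases $z$, and $\gamma(z)\le z_++\varepsilon$. Hence $z\ge-C\varepsilon$ for $\bar u$.

*Step 2: a low path.* For $s\in[x_h,s_1]$, define $u_s$ to agree with $\bar u$ on $[x_h,s]$ and to have $\psi=p=0$ and $q=v_\infty s$ beyond $s+\delta$. In between, with $\theta=(x-s)/\delta$, put
$$\psi=(1-\theta)\big(\psi(s)+\theta\big),$$
and let $p$ be the constant that produces the required change of $q$. The map $s\mapsto u_s$ is continuous in $X$.

In the layer $[s,s+\delta]$, $W$ is bounded independently of $\delta$. Wherever $z\le0$ we have $n\le\varepsilon$, and so $z'\ge-C-2\alpha^2\varepsilon k$. For $\varepsilon\le\varepsilon(\delta)$ it follows that $z(s+\delta)\ge-C\delta$. Therefore
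$$M\le\tfrac12s(1+\alpha^2v_\infty^2)+C\delta,\qquad \alpha^2F(u_s)\le\tfrac12s(1-\alpha^2v_\infty^2)+C\delta\le C\delta .$$
Scaling $\psi$ and $p$ in the layer to zero, at fixed $Q$, joins $u_{x_h}$ to $u_0$ and $u_{s_1}$ to $\bar u$. The same bound holds along both connections. The mountain pass level $\Gamma(b)$ between $u_0$ and $\bar u$ thus satisfies $0<\Gamma(b)\le C\delta$.

*Step 3: the monotonicity trick.* We have $\partial_bF=\int\sigma x^2\psi_+^6\,dx\ge0$, so $\Gamma$ is non-decreasing. Hence there is a $b$ at which $\Gamma'(b)$ exists and is at most $C\sqrt\delta$. We claim that some critical point at the level $\Gamma(b)$ has $\partial_bF\le\Gamma'(b)+\sqrt\delta$.

Suppose not. Then $\partial_bF>\Gamma'(b)+\sqrt\delta/2$ on a neighbourhood $O$ of the compact set of these critical points, and this remains true for nearby values of $b$. For small $t>0$, choose a path with $\max F_{b+t}\le\Gamma(b+t)+t^2$.

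This path contains a point of $O$ with $F_b\ge\Gamma(b)$. Indeed, the deformation lemma [19, Theorem A.4] provides a deformation that never increases $F_b$ and lowers all points outside $O$ with $F_b$ close to $\Gamma(b)$ below that level. Without such a point, it would push the whole path below $\Gamma(b)$. At that point,
$$\Gamma(b+t)+t^2\ge F_{b+t}\ge\Gamma(b)+\big(\Gamma'(b)+\sqrt\delta/2\big)t ,$$
which is impossible for small $t$. This proves the claim.

*Step 4: the limit.* We have obtained $\varepsilon$-solutions with $0<F\le C\delta$ and $\int\sigma x^2\psi^6\le C\sqrt\delta$. Lemma 1(i) with $\lambda=1$ gives, for $M\ge M_1$,
$$\alpha^2F\ge\delta M-2\sqrt{\varepsilon M}-x_h\delta .$$
For $\varepsilon\le\delta^2$, the mass is therefore bounded independently of $\delta$.

Let $\varepsilon\to0$. Proposition 6 and Fatou's lemma give a hairy black hole with $\alpha=(1-\delta)\bar\alpha$, bounded mass and $\int\sigma x^2\psi^6\le C\sqrt\delta$. As $\delta\to0$, the last bound excludes alternative (a) of Theorem 2(ii). So (b) holds. ∎

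## 5 Conclusions

We have proved that two black holes with charged scalar hair exist for the same couplings, horizon radius and potential difference. This holds on the Schwarzschild background and, with full back-reaction, for all $\alpha<1/v_\infty$. For the parameters of [5], with $e=0.08$ and $v_\infty=10$, it gives two non-extremal solutions for every $\alpha^2<0.01$. A hairy solution persists at $\alpha^2=0.01$, where it has $M<\alpha Q$, and somewhat beyond.

The strong gravity limit is more rigid than the numerical results suggested. There is no extremal black hole with nodeless hair, so the limiting solution reported at $\alpha^2\approx0.0095$ does not exist. A second horizon with extremal RN exterior can form from nodeless solutions of bounded mass only at $\alpha^2=1/v_\infty^2=0.01$, and not at $0.0124$. This is consistent with the later observation that the second branch turns back instead of ending [7]. In the limit, the function $\sigma$ tends to zero everywhere inside the second horizon.

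Some questions remain open. We have not shown that there are exactly two solutions, or that they depend continuously on $\alpha$. Solutions with nodes, the marginal case $ev_\infty=1$ and stability are not covered. We have also not determined the geometry between the two horizons, which is approximately de Sitter in the numerical solutions [5, 6].

## References

1. A. E. Mayo and J. D. Bekenstein, arXiv:gr-qc/9602057.
2. J.-P. Hong, M. Suzuki and M. Yamada, arXiv:1907.04982.
3. C. A. R. Herdeiro and E. Radu, Eur. Phys. J. C **80** (2020) 390, arXiv:2004.00336.
4. J.-P. Hong, M. Suzuki and M. Yamada, arXiv:2004.03148.
5. Y. Brihaye and B. Hartmann, Class. Quantum Grav. **38** (2021) 06LT01, arXiv:2009.08293.
6. Y. Brihaye, F. Cônsole and B. Hartmann, arXiv:2010.15625.
7. Y. Brihaye and B. Hartmann, arXiv:2108.02248.
8. J. Ferreira, C. A. R. Herdeiro, E. Radu and M. Zilhão, arXiv:2604.22437.
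9. P. Breitenlohner, P. Forgács and D. Maison, Nucl. Phys. B **383** (1992) 357; **442** (1995) 126.
10. B. Kleihaus, J. Kunz, C. Lämmerzahl and M. List, arXiv:0902.4799.
11. J. P. S. Lemos and O. B. Zaslavskii, Phys. Rev. D **76** (2007) 084030.
12. J. A. Smoller, A. G. Wasserman and S.-T. Yau, Commun. Math. Phys. **154** (1993) 377.
13. O. Chodosh and Y. Shlapentokh-Rothman, arXiv:1510.08025.
14. G. García and M. Salgado, arXiv:2107.06933.
15. D. Sudarsky and R. M. Wald, Phys. Rev. D **46** (1992) 1453.
16. A. Ambrosetti and P. H. Rabinowitz, J. Funct. Anal. **14** (1973) 349.
17. V. Benci and D. Fortunato, Rev. Math. Phys. **14** (2002) 409.
18. M. Struwe, Acta Math. **160** (1988) 19.
19. P. H. Rabinowitz, *Minimax Methods in Critical Point Theory with Applications to Differential Equations*, CBMS **65**, AMS (1986).
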